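\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\bar{\QQ}_p}
\newcommand{\Fp}{\bar{\FF}_p}
\newcommand{\w}{\mathrm{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Epsilon Constants of Weakly Ramified Covers\\ via Generalised Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
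\noindent Fischbacher-Weitz and K\"ock have expressed the $p$-adic valuations of the epsilon constants of a weakly ramified Galois cover of curves over a finite field in terms of an equivariant Euler characteristic. We give a short global proof of their theorem. It compares the Tate module of a generalised Jacobian with its tangent space, and it needs neither local constants nor an explicit evaluation of either side.

\medskip
\noindent 2020 Mathematics Subject Classification: 11R58 (Primary) 14G10, 14H30, 14H40 (Secondary)

\noindent Keywords and Phrases: epsilon constant; weak ramification; generalised Jacobian; Shimura--Taniyama formula.
\end{abstract}

\section*{Introduction}

The Frobenius eigenvalues of an abelian variety over a finite field are defined $\ell$-adically, but their divisibility by the characteristic $p$ is reflected in the tangent space. This principle goes back to Shimura and Taniyama \cite{ST}. We show that it yields a short proof of the main theorem of Fischbacher-Weitz and K\"ock \cite{FK} on the Galois-module theory of curves.

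We work in the setting of \cite{FK}. Thus $X$ is a smooth projective irreducible curve over $\FF_p$ with field of constants $k$, and $\pi: X \to Y = X/G$ is its quotient by a finite group $G \subseteq \mathrm{Aut}(X/k)$. A bar denotes base change from $\FF_p$ to $\Fp$, so that $\bar X$ has $r := [k:\FF_p]$ components. The theorem compares two invariants of $\pi$.

The first is arithmetic. A representation $V$ of $G$ over $\bar\QQ$ has the L-function
\[L(V,t) := \prod_{\fq \in Y} \det\left(1 - \Frob(\tilde\fq)\, t^{[k(\fq):k]} \mid V^{I_{\tilde\fq}}\right)^{-1},\]
where $\Frob(\tilde\fq)$ and $I_{\tilde\fq}$ are a geometric Frobenius element and the inertia group at a point $\tilde\fq$ above the closed point $\fq$. Its epsilon constant is defined by the functional equation $L(V,t) = \varepsilon(V)\, t^a L(V^*, 1/(|k|t))$. Given an embedding $j_p: \bar\QQ \hookrightarrow \Qp$, the valuations of these constants are recorded by the element $E(G,X) \in K_0(\Qp[G])_\QQ$ whose character pairing with each $j_pV$ is
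\[\langle E(G,X), j_p V\rangle = -v_p(j_p(\varepsilon(V))).\]

The second is geometric. Suppose that $\pi$ is {\em weakly ramified}, which means that the ramification group $G_{P,2}$ is trivial for every $P \in \bar X$. Write $\bar X^\w$ for the set of wildly ramified points, $\bar Y^\w$ for its image in $\bar Y$, and put $\bar D^\w := -\sum_{P \in \bar X^\w}[P]$. There is then a unique virtual projective module $\psi(G,\bar X) \in K_0(\Fp[G])$ such that
\begin{equation}\label{DefPsi}
c(\psi(G,\bar X)) = [H^0(\bar X, \cO_{\bar X}(\bar D^\w))] - [H^1(\bar X, \cO_{\bar X}(\bar D^\w))].
\end{equation}
Here and below, $c$, $d$ and $e$ are the Cartan, decomposition and lifting homomorphisms of modular representation theory. For $Q \in \bar Y$, let $G_{\tilde Q}$ be the stabiliser of some point $\tilde Q \in \bar X$ above $Q$. The following is \cite[Theorem~4.2]{FK}.

\begin{thm*}[`Strong' formula of Fischbacher-Weitz and K\"ock]
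Every weakly ramified cover $\pi$ satisfies
\begin{equation}\label{Strong}
E(G,X) = e(\psi(G,\bar X)) + \sum_{Q \in \bar Y^\w} \left[\Ind_{G_{\tilde Q}}^G(\mathbf 1)\right].
\end{equation}
Consequently $E(G,X)$ lies in $K_0(\Qp[G])$.
\end{thm*}

The tamely ramified case is due to Chinburg \cite{Ch}, who treats varieties of any dimension by means of $p$-adic cohomology. The only earlier proof of the full statement known to us is that of \cite{FK}, which develops a strategy sketched by Erez \cite{Er}. It reduces to cyclic groups by Artin induction and Mackey's formula, and then evaluates the two sides separately. The left-hand side requires the Deligne--Langlands product formula and the calculation of local constants. The right-hand side requires K\"ock's equivariant Riemann--Roch formula \cite{Ko}. The two results are matched using local class field theory and Stickelberger's theorem.

Our proof uses none of these tools. It rests on one statement about algebraic groups, proved in Section~\ref{SecST}. For a semi-abelian variety $A$ over $\FF_p$ with an action of $G$, let $\delta_A(V)$ be the $p$-adic valuation of the determinant of Frobenius on the multiplicity space of $V$ in the $\ell$-adic Tate module of $A$. We suppress $j_p$ from now on.

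\begin{thm*}[Tangent space formula]
If $\Lie(A)$ is projective over $\FF_p[G]$, then $\delta_A(V) = \langle e[\Lie(\bar A)], V\rangle$ for all $V$.
\end{thm*}

We apply this to the generalised Jacobian $A$ of $X$ for a reduced modulus $D$ containing the wildly ramified points. By Weil's trace formula, $\delta_A(V)$ differs from $v_p(\varepsilon(V))$ by the multiplicity of $V$ in the permutation representation on $\bar D$ (Section~\ref{SecEps}). The tangent space is $H^1(X,\cO_X(-D))$, and a dimension count shows that it is projective (Section~\ref{SecEuler}). Formula~(\ref{Strong}) follows at once (Section~\ref{SecMain}). The induced representations in it are thereby seen to come from the toric part of $A$. Apart from the trace formula, we use only textbook facts on curves, Jacobians, isogenies and representations. We do not recover the explicit local expressions for the two sides of (\ref{Strong}) that \cite{FK} obtains along the way.

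Several ingredients have earlier sources. Proposition~\ref{Idempotent} could also be read off from Dieudonn\'e theory. Our proof of it adapts the method of \cite{ST}, in which degrees are estimated by tangent maps and the estimates are forced to be equalities by their product; see Milne's account \cite[\S2]{Mi2}. Twisting a group variety by a lattice is Serre's tensor construction; see for instance \cite{MRS}. Lemma~\ref{Projective} is a case of \cite[Theorem~2.1]{Ko} (see also \cite{Pi}), and we reprove it by a count of invariant differentials in the manner of Nakajima \cite{Na}. For related work, see Coleman \cite{Co} on Gauss sums and Frobenius endomorphisms of Fermat and Artin--Schreier curves, and \cite{KTTT} on weak ramification in the equivariant Birch and Swinnerton-Dyer conjecture.

\medskip
{\bf Notations.} We regard $\bar\QQ$ as a subfield of $\Qp$ via $j_p$ and normalise $v_p$ by $v_p(p)=1$. Representations are finite-dimensional and over $\Qp$; each of them is defined over a number field. The group $G$ acts on $X$ from the left, and $\sigma \in G$ acts on functions, line bundles and cohomology by $(\sigma^{-1})^*$. The letter $F$ denotes the $p$-power Frobenius endomorphism of any variety over $\FF_p$.

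A finitely generated projective $\FF_p[G]$-module $M$ is the reduction of a projective $\ZZ_p[G]$-module $\tilde M$, and $e[\bar M] = [\tilde M \otimes_{\ZZ_p} \Qp]$ by the definition of $e$. The map $c = de$ is injective. For these facts see \cite[\S\S14--16]{Se3}.

\section{A Variant of the Shimura--Taniyama Formula}\label{SecST}

In this section we prove the tangent space formula, first for an idempotent in place of a representation. Let $B$ be a semi-abelian variety over $\FF_p$, that is, an extension of an abelian variety by a torus. Fix a prime $\ell \neq p$ and an embedding of abstract fields $\QQ_\ell \hookrightarrow \Qp$, and extend the scalars of the Tate module:
\[H(B) := T_\ell(B) \otimes_{\ZZ_\ell} \Qp.\]
The functors $H$ and $\Lie$ are additive and take closed immersions to injections, and $H$ is exact. The ring $\End(B) \otimes \ZZ_p$ acts on $H(B)$ through $\ZZ_p \subset \Qp$ and on $\Lie(B)$ through $\ZZ_p \to \FF_p$. For $\phi \in \End(B)$, let $\deg\phi$ be the order of the group scheme $\ker\phi$ if this is finite, and $0$ otherwise. We need three standard facts.

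\begin{enumerate}
\item[(a)] We have $\det(\phi \mid H(B)) = \pm\deg\phi$. For abelian varieties this is \cite[\S19, Theorem~4]{Mu}. For tori, both sides are, up to sign, the determinant of $\phi$ on the character lattice. In general $\phi$ preserves the toric part of $B$, and both sides are multiplicative.
\item[(b)] The order of a finite group scheme over $\FF_p$ with an $s$-dimensional tangent space is divisible by $p^s$. Indeed, its identity component has coordinate ring $\FF_p[x_1,\dots,x_s]/(x_1^{p^{n_1}},\dots,x_s^{p^{n_s}})$ with all $n_i \geq 1$ \cite[14.4]{Wa}.
\item[(c)] The endomorphism $F$ is central in $\End(B)$, has degree $p^{\dim B}$ and acts as zero on $\Lie(B)$.
\end{enumerate}

\begin{prop}\label{Idempotent}
For every idempotent $u \in \End(B)\otimes\ZZ_p$ we have
\[v_p(\det(F \mid uH(B))) = \dim_{\FF_p} u\Lie(B).\]
\end{prop}

\begin{proof}
By (a), and by (b) applied to $\ker\phi$, every $\phi \in \End(B)$ satisfies
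\[v_p(\det(\phi \mid H(B))) \geq \dim\ker(\phi \mid \Lie(B)).\]
This inequality extends to every $\phi = \sum_i \phi_i \otimes a_i \in \End(B)\otimes\ZZ_p$ by approximating the $a_i$ by integers, because the determinant is a polynomial in the $a_i$ with coefficients in $\Qp$, while the kernel depends only on the $a_i$ modulo $p$. For $\phi = uF + (1-u)$ it reads, by (c),
\[v_p(\det(F \mid uH(B))) \geq \dim u\Lie(B).\]
The same holds with $1-u$ in place of $u$. The sum of these two inequalities is $v_p(\deg F) \geq \dim B$, which is an equality by (c). Hence both are equalities.
\end{proof}

Now let $G$ act on a semi-abelian variety $A$ over $\FF_p$ by group automorphisms. For a representation $V$ of $G$ we define
\[\delta_A(V) := v_p(\det(F \mid \Hom_G(V, H(A)))).\]
This is additive in $V$ and in equivariant exact sequences of semi-abelian varieties. Averaging over $G$ gives, for all $m \geq 0$,
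\begin{equation}\label{Average}
\Tr(F^m \mid \Hom_G(V,H(A))) = \frac{1}{|G|}\sum_{\sigma\in G} \Tr(\sigma \mid V)\, \Tr(\sigma^{-1}F^m \mid H(A)).
\end{equation}

\begin{thm}\label{Tangent}
If $M := \Lie(A)$ is a projective $\FF_p[G]$-module, then
\[\delta_A(V) = \langle e[\bar M], V\rangle \quad \textrm{for every representation } V.\]
\end{thm}

\begin{proof}
Neither side changes when $V$ is conjugated by an element of $\mathrm{Gal}(\Qp/\QQ_p)$. On the right this is because $e[\bar M]$ is defined over $\QQ_p$. On the left, (a) shows that the characteristic polynomial on $H(A)$ of any endomorphism of $A$ takes integer values on $\ZZ$, so its trace is rational. Conjugating $V$ therefore conjugates all the traces (\ref{Average}), and with them the determinant of $F$.

Choose a number field in $\Qp$, with ring of integers $R$, and an $R[G]$-lattice $\Lambda$ such that $\Lambda\otimes_R\Qp \cong V$. The closure of $R$ in $\Qp$ is a direct factor of $R\otimes\ZZ_p$; let $u$ be the corresponding idempotent. Put
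\[\hat\Lambda := u(\Lambda\otimes_\ZZ\ZZ_p) \quad\textrm{and}\quad W := \hat\Lambda\otimes_{\ZZ_p}\Qp.\]
Then $W$ is a direct sum of conjugates of $V$ under $\mathrm{Gal}(\Qp/\QQ_p)$, so it is enough to prove the formula for $W$.

The semi-abelian variety $A' := \Hom_\ZZ(\Lambda, A)$ is a power of $A$. It carries commuting actions of $G$ and $R$, given by $(\sigma f)(x) = \sigma f(\sigma^{-1}x)$ and $(af)(x) = f(ax)$. Let $B \subseteq A'$ be the image of the endomorphism $N := \sum_{\sigma\in G}\sigma$. As a quotient of $A'$, it is semi-abelian. It is stable under $R$, and $G$ acts trivially on it. For $\Phi = H$ and for $\Phi = \Lie$ we therefore have
\[N\Phi(A') \subseteq \Phi(B) \subseteq \Phi(A')^G.\]
In both cases $\Phi(A)$ is projective over the group algebra, and hence so is $\Phi(A') = \Hom_\ZZ(\Lambda,\ZZ)\otimes\Phi(A)$. In a projective module every invariant element lies in the image of $N$, so the two inclusions are equalities. Applying $u$, we obtain
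\[uH(B) = \Hom_G(W, H(A)) \quad\textrm{and}\quad u\Lie(B) = \Hom_{\ZZ_p[G]}(\hat\Lambda, M).\]
Every element of the last space is of the form $Nf$ for a linear map $f:\hat\Lambda\to M$, and $f$ lifts to $\tilde M$. So this space is the reduction modulo $p$ of the free $\ZZ_p$-module $\Hom_{\ZZ_p[G]}(\hat\Lambda,\tilde M)$, whose rank is $\langle e[\bar M], W\rangle$. Proposition~\ref{Idempotent} now gives $\delta_A(W) = \langle e[\bar M], W\rangle$.
\end{proof}

\section{Computing Epsilon Constants on a Generalised Jacobian}\label{SecEps}

We return to the cover $\pi: X \to Y$, whose ramification is arbitrary in this section. Let $D$ be a non-empty finite $G$-stable set of closed points of $X$, viewed as a reduced divisor. Our aim is to express $v_p(\varepsilon(V))$ through the generalised Jacobian with modulus $D$.

Let $J$ and $A$ be the Weil restrictions from $k$ to $\FF_p$ of the Jacobian of $X/k$ and of this generalised Jacobian, respectively; see \cite[Chapter~V]{Se1} or \cite[Chapters~8 and~9]{BLR}. Thus $\bar J$ classifies line bundles on $\bar X$ of degree zero on each component, and $\bar A$ classifies such bundles together with a trivialisation along $\bar D$. For a finite \'etale $\FF_p$-scheme $Z$, write $T_Z$ for the Weil restriction of $\GG_m$ from $Z$ to $\FF_p$. Forgetting the trivialisation gives the exact sequence
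\begin{equation}\label{Sequence}
0 \to T_{\mathrm{Spec}\, k} \to T_D \to A \to J \to 0,
\end{equation}
so $A$ is semi-abelian. Line bundles trivialised along $D$ are classified by $H^1$ of the sheaf $\ker(\cO_X^\times \to \cO_D^\times)$, and passing to dual numbers gives the usual identification
\begin{equation}\label{LieA}
\Lie(A) = H^1(X,\cO_X(-D)).
\end{equation}
Both (\ref{Sequence}) and (\ref{LieA}) are natural and hence $G$-equivariant.

\begin{prop}\label{Epsilon}
For every representation $V$ of $G$ we have
\[v_p(\varepsilon(V)) = \delta_A(V) - \langle \Qp[\bar D], V\rangle,\]
where $\Qp[\bar D]$ is the permutation representation on the set $\bar D$.
\end{prop}

\begin{proof}
We start from Weil's formula
\begin{equation}\label{Weil}
L(V,t^r) = \frac{\det(1-tF \mid \Hom_G(V,H(J)))}{\left((1-t^r)(1-p^rt^r)\right)^{\dim V^G}},
\end{equation}
whose derivation we recall in order to confirm that $V$, rather than $V^*$, appears in it. Let $\nu(\sigma,m)$ be the number of $P \in X(\Fp)$ with $F^mP = \sigma P$. If $P$ lies above $\tilde\fq$, our conventions give $\Frob(\tilde\fq)P = F^{[k(\fq):\FF_p]}P$. Hence the coefficient of $t^m/m$ in $\log L(V,t^r)$ is $|G|^{-1}\sum_\sigma \Tr(\sigma\mid V)\,\nu(\sigma,m)$. If $r$ divides $m$, the trace formula \cite[\S11]{Mi1} on the $r$ components of $\bar X$ says that
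\[\nu(\sigma,m) = r(1+p^m) - \Tr(\sigma^{-1}F^m \mid H(J)).\]
Otherwise $\sigma^{-1}F^m$ moves every component, and both $\nu(\sigma,m)$ and this trace vanish. Together with (\ref{Average}) for $J$, this gives (\ref{Weil}).

As $L(V^*,0)=1$, the functional equation shows that $\varepsilon(V)$ is the leading coefficient at $t=\infty$ of $L(V,t)$, and so also of $L(V,t^r)$. Thus (\ref{Weil}) yields
\[v_p(\varepsilon(V)) = \delta_J(V) - r\dim V^G.\]
For either torus $T_Z$ in (\ref{Sequence}), the representation $H(T_Z)$ is $\Qp[\bar Z]$, and $F$ acts on it as $p$ times a permutation. Hence $\delta_{T_Z}(V) = \langle\Qp[\bar Z],V\rangle$, and (\ref{Sequence}) gives
\[\delta_A(V) = \delta_J(V) + \langle\Qp[\bar D],V\rangle - r\dim V^G.\]
The last two equations prove the proposition.
\end{proof}

\section{Computing the Euler Characteristic on the Tangent Space}\label{SecEuler}

We now assume that $\pi$ is weakly ramified, and we let $D$ consist of the wildly ramified points together with one unramified fibre of $\pi$. The extra fibre only serves to make $D$ non-empty. In this section we show that $M := H^1(X,\cO_X(-D))$ satisfies the hypothesis of Theorem~\ref{Tangent}, and we relate it to $\psi(G,\bar X)$. Weak ramification enters only through the following lemma.

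\begin{lem}\label{Projective}
The $\FF_p[G]$-module $M$ is projective.
\end{lem}

\begin{proof}
All we use about $D$ is that it is reduced, non-empty, $G$-stable and contains the wildly ramified points. These properties and weak ramification pass to subgroups of $G$. Projectivity can be tested over $\Fp$ and on a Sylow $p$-subgroup. Treating each component of $\bar X$ separately, we may therefore suppose for this proof that $X$ is a connected curve over $\Fp$ and that $G$ is a $p$-group.

Then $D$ contains all ramified points. At a point $P$ with ramification index $e_P$, the exponent of the different is $\sum_{i\geq0}(|G_{P,i}|-1) = 2(e_P-1)$ by \cite[IV, Proposition~4]{Se2}. Put $n := g_Y - 1 + |\pi(D)|$, where $g$ denotes the genus. The Riemann--Roch and Hurwitz formulae give
\[\dim M = g_X - 1 + |D| = |G|(g_Y-1) + \sum_{P\in D} e_P = |G|\,n.\]
By Serre duality, $M^* = H^0(X,\Omega_X(D))$. The invariant rational differentials on $X$ are the pull-backs of the rational differentials $\omega$ on $Y$, and
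\[\mathrm{ord}_P(\pi^*\omega) = e_P\,(\mathrm{ord}_{\pi(P)}(\omega)+2) - 2.\]
For $P \notin D$ the two orders agree. For $P \in D$, one of them is at least $-1$ exactly when the other is. Hence $(M^*)^G = H^0(Y,\Omega_Y(\pi(D)))$, with $\pi(D)$ reduced, and this space has dimension $n$. So the space of coinvariants $M_G$ has dimension $n$ as well. As $\Fp[G]$ is a local ring, Nakayama's lemma provides a surjection $\Fp[G]^n \to M$. It is bijective because both sides have dimension $|G|\,n$.
\end{proof}

\begin{cor}\label{Euler}
There is a unique element $\psi(G,\bar X) \in K_0(\Fp[G])$ satisfying (\ref{DefPsi}), and
\[e(\psi(G,\bar X)) + [\Qp[\bar X^\w]] = [\Qp[\bar D]] - e[\bar M].\]
\end{cor}

\begin{proof}
The group $G$ acts freely on $S := \bar D \setminus \bar X^\w$, so $\Fp[S]$ is a free $\Fp[G]$-module. We have $H^0(\bar X,\cO_{\bar X}(-\bar D)) = 0$ and the exact sequence
\[0 \to \cO_{\bar X}(-\bar D) \to \cO_{\bar X}(\bar D^\w) \to \cO_S \to 0.\]
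Hence $\psi(G,\bar X) := [\Fp[S]] - [\bar M]$ satisfies (\ref{DefPsi}). It is unique because $c$ is injective, and the formula follows from $e[\Fp[S]] = [\Qp[S]]$.
\end{proof}

\section{The Main Theorem}\label{SecMain}

It remains to combine the three preceding sections.

\begin{thm}\label{Main}
Let $\pi$ be weakly ramified. Then (\ref{Strong}) holds. Equivalently, every representation $V$ of $G$ satisfies
\[-v_p(\varepsilon(V)) = \langle e(\psi(G,\bar X)), V\rangle + \sum_{Q\in\bar Y^\w}\dim V^{G_{\tilde Q}},\]
and so $v_p(\varepsilon(V))$ is an integer.
\end{thm}

\begin{proof}
Take $D$ and $M$ as in Section~\ref{SecEuler} and $A$ as in Section~\ref{SecEps}. By (\ref{LieA}) and Lemma~\ref{Projective}, the module $\Lie(A) = M$ is projective. Proposition~\ref{Epsilon}, Theorem~\ref{Tangent} and Corollary~\ref{Euler} give, in this order,
\begin{align*}
-v_p(\varepsilon(V)) &= \langle\Qp[\bar D],V\rangle - \delta_A(V)\\
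&= \langle [\Qp[\bar D]] - e[\bar M], V\rangle\\
&= \langle e(\psi(G,\bar X)) + [\Qp[\bar X^\w]], V\rangle.
\end{align*}
Finally, the decomposition of $\bar X^\w$ into orbits shows that $\Qp[\bar X^\w] = \bigoplus_{Q\in\bar Y^\w}\Ind_{G_{\tilde Q}}^G(\mathbf 1)$, and $\langle \Ind_{G_{\tilde Q}}^G(\mathbf 1), V\rangle = \dim V^{G_{\tilde Q}}$.
\end{proof}

For completeness we add the `weak' formula \cite[Theorem~5.2]{FK}, which follows by the same reduction as in that paper.

\begin{cor}
For any ramification of $\pi$, the equality
\[d(E(G,X)) = [H^0(\bar X,\cO_{\bar X})] - [H^1(\bar X,\cO_{\bar X})]\]
holds in the rationalised Grothendieck group of all finitely generated $\Fp[G]$-modules.
\end{cor}

\begin{proof}
Each side is determined by its Brauer character, and hence by its restrictions to subgroups of order prime to $p$. Both sides commute with restriction; for $E(G,X)$ this follows from Frobenius reciprocity, since induction does not change L-functions. We may thus suppose that $p$ does not divide $|G|$. Then $\bar X^\w$ is empty, and we apply $d$ to (\ref{Strong}) and use $de = c$.
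\end{proof}

\end{document}
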